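\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\U}{{\mathcal U}}

\begin{document}
\title{Smooth integrable wavelets of the Hardy space $H^2(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct integrable orthonormal wavelets of the Hardy space
$H^2(\R)$. In one family, both $\psi$ and $\hat\psi$ are integrable and
infinitely differentiable. In another, all absolute moments of $\psi$
are finite and $\hat\psi(\xi)=O(|\xi|^{-\beta})$, for any prescribed
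$\beta<1/2$. Hence Auscher's theorem on the non-existence of regular
$H^2$-wavelets is false without its decay hypothesis, and the exponent
$1/2$ in that hypothesis cannot be lowered. The wavelets come from
explicit filters, and can be taken arbitrarily close to the MSF wavelet
associated with the interval $[1,2]$.
\end{abstract}

\vskip 3mm
\begin{footnotesize}
\noindent{\bf Notation.}
We write $|E|$ for the Lebesgue measure of $E$ and $\chi_E$ for its
characteristic function. The Fourier transform is
$\hat f(\xi)=\int f(t)e^{-2\pi it\xi}dt$, and $\check g$ is the inverse
transform of $g$. The unit circle $\T$ carries its normalized measure.
Constants denoted by $C$ may depend on the parameters $L,n_0$ of
section~3 and on the order of the derivative or moment being estimated,
but on nothing else.
\end{footnotesize}

%%================================================================
\section{Introduction}

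The purpose of this article is to find out how regular a wavelet of the
Hardy space can be. We show that it can be smooth and integrable on both
sides of the Fourier transform. The construction is explicit and the
proofs are elementary.

Recall that $H^2(\R)$ consists of those $f\in L^2(\R)$ for which $\hat f$
vanishes $a.e.$ on the negative axis. A function $\psi$ is an
{\it $H^2$-wavelet} if
\[
 \psi_{j,k}(t)=2^{j/2}\psi(2^jt-k),\qquad j,k\in\Z,
\]
is an orthonormal basis of $H^2(\R)$. The basic example is given by
$\hat\psi=\chi_{[1,2]}$. It is a {\it minimally supported frequency}
(MSF) wavelet, meaning that $|\hat\psi|$ is a characteristic function.
Further MSF wavelets of $H^2(\R)$ were found by Ha, Kang, Lee and
Seo~\cite{HKLS}. Arcozzi, Behera and Madan~\cite{ABM} produced large
classes of them, and Behera~\cite{Beh} gave examples that are not MSF.
All these wavelets have a discontinuous Fourier transform, so none of
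them is integrable.

Meyer~\cite{Mey} raised the question whether $H^2(\R)$ has a regular
wavelet, as $L^2(\R)$ does; see~\cite{BR2} for the history. The following
theorem rules out, in particular, the Schwartz class.

\begin{theorem}[Auscher~\cite{Aus}; see also~\cite{HW}, Chapter 7]
\label{Taus}
No $H^2$-wavelet $\psi$ has $|\hat\psi|$ continuous on $\R$ and
$\hat\psi(\xi)=O(|\xi|^{-\beta})$ at infinity for some $\beta>\frac12$.
\end{theorem}

This leaves open whether an $H^2$-wavelet can be integrable, or can even
have a continuous Fourier transform. To our knowledge, no example of
either kind was known.

\subsection*{Integrable wavelets of $H^2(\R)$}

A function $\psi$ is in the Schwartz class exactly when $t^N\psi(t)$ and
$\xi^N\hat\psi(\xi)$ are integrable for every $N\ge0$. Our main result
says that an integrable $H^2$-wavelet can satisfy either half of this
condition.

\begin{theorem}
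\label{Tmain}
\begin{enumerate}
\item[{\rm (A)}] For every $\beta<\frac12$ there is an $H^2$-wavelet
$\psi$ such that
\[
 \int_\R|t|^N|\psi(t)|\,dt<\infty\quad\mbox{for all }N\ge0,
 \qquad \sup_{\xi}\,(1+|\xi|)^{\beta}|\hat\psi(\xi)|<\infty.
\]
\item[{\rm (B)}] There is an $H^2$-wavelet $\psi$ such that
\[
 \int_\R|\psi(t)|\,dt<\infty,\qquad
 \int_\R|\xi|^N|\hat\psi(\xi)|\,d\xi<\infty\quad\mbox{for all }N\ge0.
\]
In particular, $\psi\in C^\infty(\R)$ and all its derivatives vanish at
infinity.
\end{enumerate}
In both cases $\hat\psi\in C^\infty(\R)$, the wavelet is associated with
a multiresolution analysis {\rm(MRA)} of $H^2(\R)$, and
$\|\hat\psi-\chi_{[1,2]}\|_2$ can be made as small as we wish.
\end{theorem}

The idea is the following. The scaling function $\phi$ of an MRA
satisfies $\sum_k|\hat\phi(x+k)|^2=1$ $a.e$. For small $x>0$ we shall
have all of this mass at $k=0$. In $H^2(\R)$, it has to be somewhere else
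when $x<0$. For the interval $[1,2]$ it is at $k=1$, and this produces a
jump. We spread it instead over more and more distant frequencies as
$x\to0^-$. These frequencies are arranged in sums of arithmetic
progressions, so that the corresponding trigonometric polynomials have
norm one in $L^2(\T)$ but very small norm in $L^1(\T)$. The filter that
does the spreading has singularities of its own. It is designed so that
the same spreading takes place near each of them.

Several ingredients have antecedents. The view of a filter as the rule of
a random walk on binary digits goes back to Conze and Raugi~\cite{CR};
see also~\cite{DGH}. Smoothing an MSF wavelet by changing its filter is
the method of Hern\'andez, Wang and Weiss~\cite{HWW}. In $L^2(\R)$,
smooth but slowly decaying Fourier transforms were used
in~\cite{BJMP} and~\cite{BR1} to obtain wavelets that do not come from an
MRA.

\medskip

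The plan of the article is as follows. Section~2 recalls how a filter
gives an $H^2$-wavelet. Our filters are defined in section~3. In
section~4 we show that they give wavelets, and we expand these in smooth
pieces. The pieces are summed in section~5, which completes the proof of
Theorem~\ref{Tmain}. Section~6 contains applications and shows that the
theorem has little room for improvement.

%%================================================================
\section{Wavelets of $H^2(\R)$ from filters}

In this section, we put the usual MRA construction in a form suited to
our purposes. Let
\[
 \tau_0x=\frac x2,\qquad \tau_1x=\frac{x+1}2 .
\]
Let $\theta\colon[0,1)\to[0,\frac\pi2]$ be measurable and equal to zero
on some interval $[0,\delta)$. Define $1$-periodic functions $m$ and
$\mu$ by
\[
 m(\tau_0x)=\mu(\tau_1x)=\cos\theta(x),\qquad
 m(\tau_1x)=-\mu(\tau_0x)=\sin\theta(x),
\]
for $0\le x<1$, and put
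\begin{equation}
\label{eqdef}
 \hat\phi(\xi)=\chi_{(0,\infty)}(\xi)\prod_{j\ge1}m(2^{-j}\xi),\qquad
 \hat\psi(\xi)=\mu(\xi/2)\,\hat\phi(\xi/2).
\end{equation}
For each $\xi>0$, only finitely many factors differ from $1$. For
$0<x<1$, consider the formal power series
\[
 \Phi(x,z)=\sum_{k\ge0}\hat\phi(x+k)z^k,\qquad
 \Psi(x,z)=\sum_{k\ge0}\hat\psi(x+k)z^k .
\]
Separating even and odd $k$, we obtain
\begin{align}
 \Phi(x,z)&=\cos\theta(x)\,\Phi(\tau_0x,z^2)
   +z\sin\theta(x)\,\Phi(\tau_1x,z^2),\label{eqPhi}\\
 \Psi(x,z)&=-\sin\theta(x)\,\Phi(\tau_0x,z^2)
   +z\cos\theta(x)\,\Phi(\tau_1x,z^2).\label{eqPsi}
\end{align}
Iteration of~(\ref{eqPhi}) shows that $\Phi(x,z)=1$ for $0<x<\delta$.

\begin{proposition}
\label{Pmra}
If $\Phi(x,\cdot)$ has norm one in $L^2(\T)$ for $a.e.$ $x$, then $\psi$
is an $H^2$-wavelet associated with an MRA of $H^2(\R)$.
\end{proposition}

\begin{proof}
The hypothesis says that the integer translates of $\phi$ are
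orthonormal. Let $V_j\subset H^2(\R)$ be the closed span of
$\{\phi_{j,k}\colon k\in\Z\}$. A function $f\in H^2(\R)$ is in $V_1$ if
and only if, for $a.e.$ $x$, the series $\sum_k\hat f(x+k)z^k$ is a
linear combination of the orthonormal vectors $\Phi(\tau_0x,z^2)$ and
$z\Phi(\tau_1x,z^2)$. By~(\ref{eqPhi}) and~(\ref{eqPsi}), the pair
$\Phi(x,z),\Psi(x,z)$ is obtained from these vectors by a rotation.
Hence $V_0\subset V_1$, and the integer translates of $\psi$ are an
orthonormal basis of $V_1\ominus V_0$.

We have $\bigcap_jV_j=\{0\}$, as always when the translates of $\phi$
are orthonormal (\cite{HW}, \S2.1). Since $\Phi=1$ on $(0,\delta)$, the
space $V_0$ contains every $f\in L^2(\R)$ with $\hat f$ supported in
$(0,\delta)$. Therefore $\bigcup_jV_j$ is dense in $H^2(\R)$.
\end{proof}

\begin{example}
If $\theta=0$, then $\Phi=1$ and $\Psi=z$, so that
$\hat\psi=\chi_{[1,2]}$ $a.e$.
\end{example}

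It helps to read~(\ref{eqPhi}) as the rule of a walk. A particle at $x$
writes a digit $0$ or $1$ in front of the binary expansion of $x$, with
amplitude $\cos\theta(x)$ or $\sin\theta(x)$ respectively. Then
$\hat\phi(x+k)$ is the amplitude of writing the binary digits of $k$,
lowest first, followed by zeros forever.

%%================================================================
\section{A construction of filters from binary words}

In this section, we define the angle $\theta$. It will vanish outside a
family of disjoint intervals indexed by words.

\subsection{Admissible words}

Fix integers $L\ge8$ and $n_0\ge0$, and let $\ell=L+2$. Divide the
{\it positions} $1,2,3,\dots$ into consecutive {\it blocks} of length
$\ell$. We declare some blocks to be {\it open}, and choose integers
$0=r_0<r_1<r_2<\cdots$, in one of two ways.

\medskip\noindent
{\bf Case A.} $r_n=8\ell(n+n_0)$ for $n\ge1$, and every block is open.

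\smallskip\noindent
{\bf Case B.} $r_n=8\ell\,(n+n_0)!$ for $n\ge1$, and the open blocks are
those that begin at the positions $r_n+1$, $n\ge0$.

\medskip\noindent
In both cases $r_n$ is a multiple of $\ell$, and $r_{n+1}-r_n\ge8\ell$.
Let $b_n$ be the number of open blocks within the first $r_n$ positions,
and let $B_n=b_1+\dots+b_n$. Thus $b_n=r_n/\ell$ in Case~A and $b_n=n$ in
Case~B, so that always $B_n\ge n^2/2$.

A position is {\it free} if it lies in an open block and is neither the
first nor the last position of that block. All other positions are
{\it forced}. A word $w=(d_1,\dots,d_i)\in\{0,1\}^i$, of length
$|w|=i\ge0$, is {\it admissible} if $d_j=1$ at every forced position
$j\le i$. An {\it exit word} is a word $w0$ such that $w$ is admissible
and the position $|w|+1$ is forced. For any word $w$, we put
\[
 k_w=\sum_{j=1}^id_j2^{j-1},\qquad
 \tau_wx=\tau_{d_i}\cdots\tau_{d_1}x=2^{-i}(x+k_w).
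\]
An admissible word begins with $1$, unless it is empty, and it has at
most $L$ consecutive zeros. Hence
\begin{equation}
\label{eqlow}
 \tau_wx\ge2^{1-\ell}\qquad(0\le x\le1,\ w\mbox{ admissible and nonempty}).
\end{equation}

Let $\K\subset[2^{1-\ell},1]$ be the closure of
$\{\tau_w1\colon w\mbox{ admissible}\}$. For $x>0$, define
\[
 d(x)=\mathop{\rm dist}\bigl(\log_2x,\ \log_2\K+\Z\bigr).
\]
Then $d(2x)=d(x)$ and $d(1)=0$. Finally, let
\[
 y_0=2^{-\ell-3}\bigl(1+2^{-\ell-1}\bigr),\qquad
 Y=[y_0,2y_0)\subset\bigl[2^{-\ell-3},2^{-\ell-1}\bigr],
\]
and let $\U$ be the union of the intervals $\tau_wY$ over all admissible
words $w$, the empty word included.

\begin{lemma}
\label{Lwords}
\begin{enumerate}
\item[{\rm(i)}] The set $\{d=0\}$ is contained in a closed null subset of
$(0,\infty)$ that depends only on $L$. Moreover, $d(y_0)\ge2^{-\ell-2}$.
\item[{\rm(ii)}] If $w$ is admissible and nonempty, and $y\in Y$, then
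\[
 2^{-|w|-2\ell}<d(\tau_wy)<2^{-|w|+2\ell}.
\]
\item[{\rm(iii)}] The intervals $\tau_uY$, where $u$ is an admissible
word or an exit word, are pairwise disjoint.
\item[{\rm(iv)}] If $x\in(0,1)\setminus\U$, then neither $\tau_0x$ nor
$\tau_1x$ belongs to $\U\setminus Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be any word containing the digit $1$, and let
$J_u=\tau_u\bigl((0,2^{-\ell})\bigr)$. Every binary expansion of a point
of $J_u$ has $\ell$ consecutive zeros somewhere after a one. On the other
hand, each number $2^j\tau_w1$, with $w$ admissible, has an expansion in
which this does not happen. Since $J_u$ is open, $d>0$ on $J_u$.

(i) The intervals $J_u$ cover almost all of $(0,1)$, which gives the
first statement. The point $2^{\ell+2}y_0$ is the midpoint of
$J_{(1)}=(\frac12,\frac12+2^{-\ell-1})$, and $\log_2$ increases distances
on $(0,1]$. This gives the second.

(ii) The point $\tau_wy$ lies in $J_w$, at distance at least
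$2^{-|w|-\ell-3}$ from its endpoints. This gives the lower bound. The
upper bound follows from $|\tau_wy-\tau_w1|\le2^{-|w|}$
and~(\ref{eqlow}).

(iii) Suppose that $\tau_uy=\tau_vy'$, with $y,y'\in Y$ and $|u|\le|v|$.
Then $v=v'u$ and $y=\tau_{v'}y'$ for some word $v'$. If $v'=(0)$, then
$\tau_{v'}y'<y_0$. Any other nonempty initial segment $v'$ of $v$ has
$\tau_{v'}y'\ge2^{-\ell}$, by~(\ref{eqlow}). Neither is compatible with
$y\in Y$, so $u=v$.

(iv) If $\tau_0x$ or $\tau_1x$ equals $\tau_wy$, with $w$ admissible and
nonempty, then $x=\tau_{w'}y$, where $w'$ is $w$ without its last digit.
\end{proof}

\subsection{The filter}

For each integer $s\ge1$, choose a smooth function
$\Gamma_s\colon(0,\infty)\to[0,1]$ with $\Gamma_s(2x)=\Gamma_s(x)$ such
that
\begin{equation}
\label{eqGamma}
\begin{split}
 &\Gamma_s=1\ \mbox{ where }d\le2^{-s-1},\qquad
  \Gamma_s=0\ \mbox{ where }d\ge2^{-s},\\
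 &|\Gamma_s^{(p)}(x)|\le C2^{ps}\qquad(x\ge y_0,\ p\ge1).
\end{split}
\end{equation}
It suffices to mollify the characteristic function of
$\{d\le\frac342^{-s}\}$ in the variable $\log_2x$. For $n\ge1$, put
\[
 \gamma_n=\Gamma_{r_{n+1}-3\ell},\qquad
 \tilde\gamma_n=\Gamma_{r_{n+1}-3\ell-1}.
\]
In the list $\tilde\gamma_1,\gamma_1,\tilde\gamma_2,\gamma_2,\dots$, each
function equals $1$ wherever the next one is nonzero. By
Lemma~\ref{Lwords}(i), all of them vanish near the points $2^jy_0$. By
Lemma~\ref{Lwords}(ii), if $w$ is admissible and $y\in Y$, then
\begin{equation}
\label{eqdown}
\begin{split}
 \gamma_n(\tau_wy)&=0\quad\mbox{if }1\le|w|\le r_n,\\
 \gamma_{n-1}(\tau_wy)&=1\quad\mbox{if }|w|=r_n\mbox{ and }n\ge2.
\end{split}
\end{equation}
For $r_{n-1}\le i<r_n$, let
\[
 \theta_i=
 \begin{cases}
  \frac\pi2\gamma_n & \mbox{if }i=r_{n-1},\\[1mm]
  \frac\pi2\tilde\gamma_n & \mbox{if }i>r_{n-1}
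     \mbox{ and the position }i+1\mbox{ is forced},\\[1mm]
  \frac\pi4\tilde\gamma_n & \mbox{if the position }i+1\mbox{ is free}.
 \end{cases}
\]
We can now define the angle:
\begin{equation}
\label{eqtheta}
 \theta(\tau_wy)=\theta_{|w|}(y)\quad(w\mbox{ admissible},\ y\in Y),
 \qquad \theta=0\ \mbox{ outside }\U .
\end{equation}
This is unambiguous by Lemma~\ref{Lwords}(iii), and $\theta=0$ on
$[0,y_0)$. From now on, $\phi$ and $\psi$ are the
functions~(\ref{eqdef}) associated with this $\theta$.

\begin{remark}
In terms of the walk, the rule is a countdown. Outside $\U$ the particle
writes zeros, and this brings it down to $Y$. If it arrives at a point
where $\gamma_n=1$ and $\gamma_{n+1}=0$, it writes a random admissible
word of length $r_n$ and then returns to writing zeros.
By~(\ref{eqdown}), its next word will have length $r_{n-1}$, and so on.
Altogether it makes $LB_n$ random choices before it passes below $Y$.
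\end{remark}

%%================================================================
\section{The structure of the wavelets}

In this section, we compute $\Phi$, deduce that $\psi$ is a wavelet, and
write $\hat\psi$ as a sum of smooth pieces.

\subsection{The scaling function}

Define polynomials by $P_0=1$ and
\begin{equation}
\label{eqPn}
 P_n(z)=Q_n(z)\,P_{n-1}\bigl(z^{2^{r_n+\ell+2}}\bigr),\qquad
 Q_n(z)=2^{-Lb_n/2}\sum_{w}z^{k_w},
\end{equation}
where $w$ runs over the admissible words of length $r_n$. The nonzero
coefficients of $P_n$ all equal $2^{-LB_n/2}$, and
\[
 \deg P_n<2^{T_n},\qquad\mbox{where }T_n=\sum_{j=1}^n(r_j+\ell+2).
\]
For $n\ge1$, $P_n$ is divisible by $z^{2^{r_n-1}}$, because the position
$r_n$ is forced. Put
\[
 c_0=\cos\bigl(\tfrac\pi2\gamma_1\bigr),\qquad
 c_n=\sin\bigl(\tfrac\pi2\gamma_n\bigr)
     \cos\bigl(\tfrac\pi2\gamma_{n+1}\bigr)\quad(n\ge1).
\]
Let $G(x,z)=1$ for $0<x<y_0$. For $y_0\le x<1$, let
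\begin{equation}
\label{eqG}
 G(x,z)=c_0(x)+\sum_{n\ge1}\sum_{j=0}^{\ell+2}
   (c_n\chi_{2^jY})(x)\,P_n\bigl(z^{2^j}\bigr).
\end{equation}
The intervals $2^jY$ that occur here cover $[y_0,1)$. The functions
$c_n\chi_{2^jY}$, $n\ge1$, are smooth, since $c_n$ vanishes near the
endpoints of $2^jY$. Observe that $G(x,z)=G(x/2,z^2)$ for $x\ge2y_0$.

\begin{proposition}
\label{PPhi}
If $d(x)>0$, and either $x\in Y$ or $x\in(0,1)\setminus\U$, then
$\Phi(x,z)=G(x,z)$. Moreover, $\psi$ is an $H^2$-wavelet associated with
an MRA.
\end{proposition}

\begin{proof}
Let $x=\tau_wy$, with $w$ admissible, $y\in Y$ and $d(y)>0$. Then
$\theta_i(y)=0$ for all large $i$. We iterate~(\ref{eqPhi}), stopping
each branch when it reaches an exit word. This gives
\begin{equation}
\label{eqiter}
 \Phi(x,z)=\sum_ea_{w,e}(y)\,z^{k_{w,e}}\,
   \Phi\bigl(\tau_ey,z^{2^{|e|-|w|}}\bigr).
\end{equation}
Here $e=(d_1,d_2,\dots)$ runs over the exit words that begin with $w$,
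and $k_{w,e}=2^{-|w|}(k_e-k_w)$ is an integer in $[0,2^{|e|-|w|})$. The
coefficient $a_{w,e}$ is the product, over $|w|\le i<|e|$, of
$\cos\theta_i$ if $d_{i+1}=0$ and of $\sin\theta_i$ if $d_{i+1}=1$. Only
finitely many terms are nonzero.

By Lemma~\ref{Lwords}(iv), a point outside $\U$ can enter $\U$ under
repeated halving only through $Y$. Hence
\begin{equation}
\label{eqhalve}
 \Phi(x,z)=\Phi\bigl(2^{-j}x,z^{2^j}\bigr)\qquad
 (x\in2^jY\setminus\U,\ j\ge1).
\end{equation}
We also know that $\Phi=1$ on $(0,y_0)$. So the first statement reduces
to the following.

\smallskip\noindent{\bf Claim.}
If $y\in Y$ and $\gamma_{n+1}(y)=0$, then
$\Phi(y,z)=\sum_{j=0}^nc_j(y)P_j(z)$.

\smallskip
We use induction on $n$. For $n=0$ we have $\theta(y)=0$, so
$\Phi(y,z)=1=c_0(y)$. For $n\ge1$, apply~(\ref{eqiter}) with $w$ empty.
If a branch writes $1$ at the position $r_{j-1}+1$ with nonzero
amplitude, then $\gamma_j(y)\ne0$, and so $\tilde\gamma_j(y)=1$. Up to
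the position $r_j$, it then writes $1$ with amplitude $1$ at each further
forced position, and either digit with amplitude $2^{-1/2}$ at each free
one. Thus only the following exit words contribute:
\begin{itemize}
\item the word $(0)$, whose term is $c_0(y)$;
\item the words $v0$ with $v$ admissible, $|v|=r_j$ and $1\le j\le n$,
whose coefficients are $c_j(y)2^{-Lb_j/2}$.
\end{itemize}
Such a $v$ ends with a complete block, so
$\frac12+2^{-\ell}\le\tau_vy<1$. It follows that
$y'=2^{-\ell-2}\tau_vy\in Y$. By~(\ref{eqdown}), $\gamma_j(y')=0$, and
$c_{j-1}$ is the only nonzero $c_i$ at $y'$, where it equals $1$. The
inductive hypothesis gives $\Phi(y',z)=P_{j-1}(z)$. Since
$\tau_{v0}y\notin\U$ by Lemma~\ref{Lwords}(iii), we can
use~(\ref{eqhalve}) to get
\[
 \Phi\bigl(\tau_{v0}y,z^{2^{r_j+1}}\bigr)
 =P_{j-1}\bigl(z^{2^{r_j+\ell+2}}\bigr).
\]
Summing over $v$ and using~(\ref{eqPn}), we obtain the claim.

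\smallskip
The set $\{d=0\}$ is null. So, for $a.e.$ $x$, we have computed
$\Phi(x,\cdot)$ by finitely many applications of~(\ref{eqPhi}), with
every branch of nonzero amplitude ending at a point where $\Phi=1$. The
two terms of~(\ref{eqPhi}) are orthogonal in $L^2(\T)$, so each
application turns unit vectors into a unit vector.
Proposition~\ref{Pmra} now applies.
\end{proof}

In particular, $\Phi$ can be replaced by $G$ on the right hand side
of~(\ref{eqiter}). If $\theta_i(y)=0$ for all $i\ge|w|$, that sum has a
single term, for which $e$ is $w$ followed by zeros. Therefore
\begin{equation}
\label{eqquiet}
 \Phi(\tau_wy,z)=G(\tau_wy,z)\qquad
 \mbox{if }d(y)>0\mbox{ and }\theta_i(y)=0\mbox{ for all }i\ge|w|.
\end{equation}

\subsection{An expansion of the wavelet}

To measure the size of the cutoffs, we put
\[
 M_n=1+\max_{1\le s\le r_n}2^s\,\bigl|\{x\in(0,1)\colon d(x)<2^{-s}\}\bigr|.
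\]
By~(\ref{eqGamma}), $\int_{y_0}^1|\Gamma_s'|\le CM_n$ for $s\le r_n$.

\begin{proposition}
\label{Pexp}
There are finite index sets $I_n$, functions $g_\nu\in C_c^\infty(0,1)$
and integers $k_\nu,j_\nu$ such that, for $a.e.$ $x\in(0,1)$,
\begin{equation}
\label{eqexp}
 \Psi(x,z)=\sum_{n\ge0}\sum_{\nu\in I_n}
   g_\nu(x)\,z^{k_\nu}P_n\bigl(z^{2^{j_\nu}}\bigr).
\end{equation}
For $\nu\in I_n$ and $p\ge1$, they satisfy
\begin{enumerate}
\item[{\rm(a)}] $\#I_n\le C\,r_{n+2}^2\,2^{Lb_{n+2}}$;
\item[{\rm(b)}] $0\le k_\nu<2^{j_\nu}$ and $j_\nu\le r_{n+2}+\ell+2$;
\item[{\rm(c)}] $|g_\nu|\le1$ and
$\|g_\nu^{(p)}\|_\infty\le C2^{3pr_{n+3}}$;
\item[{\rm(d)}] $\|g_\nu'\|_{L^1}\le C\,r_{n+2}M_{n+3}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $a.e.$ $x\notin\U$, we have $\Psi(x,z)=zG(\tau_1x,z^2)$. This follows
from~(\ref{eqPsi}), Lemma~\ref{Lwords}(iv) and Proposition~\ref{PPhi}.
By~(\ref{eqquiet}), the same formula holds at $x=\tau_wy\in\U$ if
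$\tilde\gamma_1(y)=0$. For $a.e.$ $x=\tau_wy\in\U$, the function $\Psi$
is given by the right hand side of~(\ref{eqiter}), with $a_{w,e}$
replaced by a product $h_{w,e}$. The two products differ only in the
factor with $i=|w|$, where $\cos$ becomes $-\sin$ and $\sin$ becomes
$\cos$.

Choose a smooth $\eta$, with $0\le\eta\le1$ and compact support in the
interior of $Y$, such that $\eta=1$ at all points of $Y$ where
$\tilde\gamma_1\ne0$. Write $y_w=\tau_w^{-1}x$. The observations above
combine into the formula
\begin{equation}
\label{eqfull}
\begin{split}
 \Psi(x,z)={}&zG(\tau_1x,z^2)-\sum_w\eta(y_w)\,zG(\tau_{w1}y_w,z^2)\\
 &+\sum_w\sum_e\eta(y_w)h_{w,e}(y_w)\,z^{k_{w,e}}\,
   G\bigl(\tau_ey_w,z^{2^{|e|-|w|}}\bigr).
\end{split}
\end{equation}
Here $w$ runs over the admissible words, and $e$ over the exit words that
begin with $w$. We substitute~(\ref{eqG}), and let $I_n$ index the
nonzero terms that contain $P_n$. For $e=(0)$ we have $G=1=P_0$, and the
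term goes into $I_0$.

All the coefficients are in $C_c^\infty(0,1)$. In the two sums, this is
ensured by $\eta$. In the first term, it holds because
$d(\frac12)=d(1)=0$, so that each $c_n$ vanishes near $\frac12$ and near
$1$.

If $c_n(x')\ne0$, then $\gamma_{n+1}(x')<1$, and so
$d(x')>2^{-r_{n+2}+3\ell-1}$. By Lemma~\ref{Lwords}(ii) and the identity
$d(x/2)=d(x)$, the terms in $I_n$ can involve only words $w1$ and $e$ of
length at most $r_{n+2}$. There are at most $2^{Lb_{n+2}}$ admissible
words of each such length. This gives (a) and (b).

Each $g_\nu$, $\nu\in I_n$, is a product of at most $r_{n+2}+2$ factors
bounded by one. Up to sign, a factor is $\eta(y_w)$, or the sine or
cosine of some $\theta_i(y_w)$ with $i<r_{n+2}$, or a coefficient
of~(\ref{eqG}) composed with an affine contraction. Only cutoffs
$\Gamma_s$ with $s\le r_{n+3}$ occur, and the map $x\mapsto y_w$ has
slope at most $2^{r_{n+2}}$. So the $p$-th derivative of each factor is
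at most $C2^{2pr_{n+3}}$. Its total variation is at most $CM_{n+3}$ on
the relevant interval, which is $\tau_wY$ or $(0,1)$. The Leibniz rule
gives (c) and (d).
\end{proof}

Since $P_n$ is divisible by $z^{2^{r_n-1}}$, only finitely many terms
of~(\ref{eqexp}) contribute to $\hat\psi$ on any bounded interval.
Therefore, after a change on a null set,
\begin{equation}
\label{eqsmooth}
 \hat\psi\in C^\infty(\R)\quad\mbox{in both Case A and Case B}.
\end{equation}

%%================================================================
\section{Decay in time and in frequency}

In this section, we sum the series~(\ref{eqexp}) and prove
Theorem~\ref{Tmain}. The convergence comes from the next lemma, in which
\[
 \rho=(L+2)2^{-L/2}.
\]
Note that $\rho<1$, because $L\ge8$.

\begin{lemma}
\label{Ldir}
$\|P_n\|_{L^1(\T)}\le\rho^{B_n}\le\rho^{n^2/2}$.
\end{lemma}

\begin{proof}
Let $q=2^L$ and $D(z)=q^{-1/2}(1+z+\dots+z^{q-1})$. We have
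$q^{1/2}|D(e^{2\pi it})|\le\min\bigl(q,(2\mathop{\rm dist}(t,\Z))^{-1}\bigr)$.
Hence, for every $z\in\T$,
\[
 \frac1q\sum_{\zeta^q=1}|D(\zeta z)|
 \le q^{-3/2}\Bigl(2q+2\sum_{j=1}^{q/2}\frac q{2j}\Bigr)\le\rho .
\]
Averaging over the $q$-th roots of unity, we find that
\begin{equation}
\label{eqavg}
 \int_\T|D(z)|\,F(z^q)\le\rho\int_\T F\qquad\mbox{for every }F\ge0.
\end{equation}
Each open block contributes one factor to~(\ref{eqPn}), so that
$|P_n(z)|=\prod_{i=1}^{B_n}|D(z^{2^{\alpha_i}})|$ on $\T$, with integers
$\alpha_{i+1}\ge\alpha_i+L$. The maps $z\mapsto z^{2^\alpha}$ preserve
the measure. We can therefore remove the factors one at a time
by~(\ref{eqavg}), beginning with $i=1$.
\end{proof}

The term of~(\ref{eqexp}) with index $\nu\in I_n$ corresponds to the
function
\[
 \psi_\nu(t)=\check g_\nu(t)\,e^{2\pi ik_\nu t}\,
   P_n\bigl(e^{2\pi i2^{j_\nu}t}\bigr).
\]
If $\sum_\nu\|\psi_\nu\|_{L^1}<\infty$, then $\sum_\nu\psi_\nu$ has the
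Fourier transform $\hat\psi$, and so it equals $\psi$. It thus suffices
to estimate the $\psi_\nu$.

\begin{lemma}
\label{Lterm}
For $\nu\in I_n$ and every integer $N\ge0$,
\begin{align}
 \int(1+|t|)^N|\psi_\nu(t)|\,dt
   &\le C\rho^{n^2/2}\,\|g_\nu^{(N+2)}\|_\infty,\label{eqone}\\
 \int|\psi_\nu(t)|\,dt
   &\le C\rho^{n^2/2}\bigl(1+\|g_\nu'\|_{L^1}\bigr)
     \log\bigl(2+\|g_\nu''\|_\infty\bigr).\label{eqtwo}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{Ldir} and periodicity, for each $k\in\Z$,
\[
 \int_k^{k+1}|\psi_\nu|\le\rho^{n^2/2}\sup_{[k,k+1]}|\check g_\nu|.
\]
Since $g_\nu\in C_c^\infty(0,1)$, integration by parts gives
$|\check g_\nu(t)|\le C\|g_\nu^{(p)}\|_{L^1}(1+|t|)^{-p}$ for every $p$.
For~(\ref{eqone}), take $p=N+2$. For~(\ref{eqtwo}), take $p=1$ when
$|k|\le2+\|g_\nu''\|_\infty$, and $p=2$ otherwise.
\end{proof}

\subsection{Proof of Theorem~\ref{Tmain}(A)}

We may assume that $\beta>0$. Choose $L\ge8$ so large that
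$\beta\ell<L/2$, and consider Case~A. Then $r_n$ and $b_n$ grow linearly
in $n$. By~(\ref{eqone}) and Proposition~\ref{Pexp}(a),(c),
\[
 \int(1+|t|)^N|\psi(t)|\,dt\le\sum_{n\ge0}2^{C(n+1)}\rho^{n^2/2}<\infty
 \qquad\mbox{for every }N.
\]
Next, $T_n=\ell B_n+n(\ell+2)$. By Proposition~\ref{Pexp}(b), if
$\nu\in I_n$, then $\hat\psi_\nu$ is supported in
$[0,2^{\ell B_n+C(n+1)}]$. It is bounded by $2^{-LB_n/2}$. Hence
\[
 (1+|\xi|)^\beta|\hat\psi(\xi)|
 \le\sum_{n\ge0}2^{C(n+1)}\,2^{(\beta\ell-L/2)B_n}.
\]
The series converges, since $B_n\ge n^2/2$. \qed

\subsection{Proof of Theorem~\ref{Tmain}(B)}

Take $L=8$ and consider Case~B. We call a positive sequence
{\it moderate} if it is bounded by $(n+2)^{C(n+2)}$. The sequences $r_n$
and $2^{Lb_n}$ are moderate, and this property is preserved by products
and by shifts of the index.

\smallskip\noindent{\bf Claim.} The sequence $M_n$ is moderate.

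\smallskip
Let $1\le s\le r_n$. The first $s$ binary digits of $\tau_w1$ are the
last $s$ digits of $w$, in reverse order, followed by ones if $|w|<s$.
The number of admissible words with $|w|\le r_{n+2}$ is moderate. If
$|w|>r_{n+2}$, then the last $s$ positions of $w$ lie beyond
$r_{n+2}-r_n\ge r_{n+1}$. In that range, consecutive open blocks are
separated by at least $r_{n+2}-r_{n+1}-\ell>r_n$ positions. So these $s$
positions meet at most one open block, and they carry one of at most
$1+(s+\ell)2^L$ strings. Consequently, $\K$ is covered by a moderate
number of closed intervals of length $2^{-s}$. Since
$\K\subset[2^{1-\ell},1]$, the claim follows.

\smallskip
By Proposition~\ref{Pexp}, the quantities $\#I_n$, $\|g_\nu'\|_{L^1}$ and
$\log(2+\|g_\nu''\|_\infty)$, for $\nu\in I_n$, all have moderate bounds.
So~(\ref{eqtwo}) gives
\[
 \|\psi\|_{L^1}\le\sum_{n\ge0}(n+2)^{C(n+2)}\rho^{n^2/2}<\infty .
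\]

We turn to the decay of $\hat\psi$. For $n\ge1$, let
\[
 F_n=\{x\in(0,1)\colon\tilde\gamma_n(x)\ne0\},\qquad
 E_n=F_n\cup\bigcup_{w\ {\rm admissible}}\tau_w(F_n\cap Y).
\]
These sets decrease with $n$. The intervals $\tau_wY\subset(0,1)$ are
disjoint, so $\sum_w2^{-|w|}\le|Y|^{-1}$. Therefore
\begin{equation}
\label{eqEn}
 |E_n|\le\bigl(1+|Y|^{-1}\bigr)|F_n|\le C2^{-r_{n+1}}M_{n+1}.
\end{equation}
We assert that, for $n\ge0$,
\begin{equation}
\label{eqdeg}
 \deg\Phi(x,\cdot)<2^{T_n+\ell+2}\qquad\mbox{if }x\notin E_{n+1}.
\end{equation}
Indeed, $c_j(x)=0$ for $j>n$, so $G(x,\cdot)$ satisfies this bound. This
settles the case $x\notin\U$. If $x=\tau_wy\in\U$, then
$\tilde\gamma_{n+1}(y)=0$, so $\theta_i(y)=0$ for all $i\ge r_n$. When
$|w|\ge r_n$, we have $\Phi=G$ again, by~(\ref{eqquiet}). When $|w|<r_n$,
the exit words that contribute to~(\ref{eqiter}) have length at most
$r_n+1$. By~(\ref{eqdown}), the corresponding $G(\tau_ey,\cdot)$ involve
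only $P_0,\dots,P_{n-1}$. The degree is then less than
$2^{r_n+1+\ell+2+T_{n-1}}=2^{T_n+1}$. This proves~(\ref{eqdeg}).

Now $\Phi(x,\cdot)$ has norm one, and $T_n\le4r_n$. Splitting $(0,1)$
into the complement of $E_1$ and the sets $E_n\setminus E_{n+1}$, we get
\[
 \int(1+|\xi|)^{2N}|\hat\phi(\xi)|^2d\xi
 \le C+C\sum_{n\ge1}M_{n+1}\,2^{8Nr_n-r_{n+1}} .
\]
The series converges for every $N$, because $r_{n+1}\ge(n+1)r_n$,
$r_n\ge n!$ and $M_{n+1}$ is moderate. Since
$|\hat\psi(\xi)|\le|\hat\phi(\xi/2)|$, the Cauchy--Schwarz inequality
shows that $\xi^N\hat\psi(\xi)$ is integrable for every $N$. \qed

\subsection{The last assertions of Theorem~\ref{Tmain}}

The smoothness of $\hat\psi$ is~(\ref{eqsmooth}), and the MRA is provided
by Proposition~\ref{PPhi}. It remains to approximate $\chi_{[1,2]}$.

The set $E_1$ and the first inequality in~(\ref{eqEn}) make sense in both
cases. Keep $L$ fixed and let $n_0\to\infty$. Then $r_2\to\infty$, so
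$|E_1|\to0$ by Lemma~\ref{Lwords}(i). Suppose that neither $x$ nor
$\tau_1x$ is in $E_1$. Then $\theta(x)=0$, and $\Phi(\tau_1x,z)=1$ by
Proposition~\ref{PPhi} and~(\ref{eqquiet}). Hence $\Psi(x,z)=z$. The
remaining $x$ form a set of measure at most $3|E_1|$, on which
$\Psi(x,\cdot)$ has norm one $a.e$. Therefore
\[
 \|\hat\psi-\chi_{[1,2]}\|_2^2
 =\int_0^1\|\Psi(x,z)-z\|_{L^2(\T)}^2\,dx\le12|E_1|\to0 .
\]
The proof of Theorem~\ref{Tmain} is complete. \qed

%%================================================================
\section{Applications}

In this section, we compare Theorem~\ref{Tmain} with Auscher's theorem,
and we draw a consequence for real wavelet bases.

\subsection{The threshold in Auscher's theorem}

Theorem~\ref{Taus} and Theorem~\ref{Tmain}(A) together identify the
critical rate of decay.

\begin{corollary}
An $H^2$-wavelet with $\hat\psi$ continuous and
$\hat\psi(\xi)=O(|\xi|^{-\beta})$ exists if $\beta<\frac12$, and does not
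exist if $\beta>\frac12$. The same holds if continuity is replaced by the
requirement that $\hat\psi$ be $C^\infty$ with all derivatives bounded.
\end{corollary}

We do not know what happens for $\beta=\frac12$. The corollary shows that
no amount of smoothness of $\hat\psi$ can replace pointwise decay in
Theorem~\ref{Taus}. By Theorem~\ref{Tmain}(B), rapid decay in the mean
cannot replace it either.

\begin{remark}
{\bf (1)} Neither $\psi'$ nor any $|t|^\epsilon\psi(t)$, $\epsilon>0$,
can be integrable in Theorem~\ref{Tmain}(B). If $\psi'\in L^1$, then
$\hat\psi(\xi)=O(|\xi|^{-1})$, contrary to Theorem~\ref{Taus}. If
$|t|^\epsilon\psi\in L^1$, with $0<\epsilon\le1$, then $\hat\psi$ is
uniformly H\"older of order $\epsilon$. A value $|\hat\psi(\xi)|=h$ then
forces $|\hat\psi|\ge h/2$ on an interval around $\xi$ whose length is a
fixed multiple of $h^{1/\epsilon}$. Since all moments of $\hat\psi$ are
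finite, $\hat\psi$ would decay faster than every power. This again
contradicts Theorem~\ref{Taus}.

\noindent{\bf (2)} By H\"older's inequality between $L^1$ and $L^2$, the
wavelets of Theorem~\ref{Tmain}(A) satisfy
$\int|t|^N|\psi(t)|^pdt<\infty$ for all $N\ge0$ and all $1\le p<2$.
\end{remark}

\subsection{Wavelet bases adapted to the Hilbert transform}

Let $H$ be the Hilbert transform, with multiplier
$-i\mathop{\rm sgn}\xi$.

\begin{corollary}
There is a real function $u$ such that
\[
 \{u_{j,k},\ (Hu)_{j,k}\colon j,k\in\Z\}
\]
is an orthonormal basis of $L^2(\R)$, and both $u$ and $Hu$ are
integrable, infinitely differentiable and bounded together with all their
derivatives. There is another such basis for which all absolute moments
of $u$ and $Hu$ are finite.
\end{corollary}

\begin{proof}
Take $\psi$ from Theorem~\ref{Tmain}(B), or from
Theorem~\ref{Tmain}(A) for the second statement. Since $\psi\in H^2(\R)$,
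we can write $\psi=(u+iHu)/\sqrt2$ with $u$ real. The functions
$\psi_{j,k}$ and their complex conjugates together form an orthonormal
basis of $L^2(\R)$. Each pair $u_{j,k},(Hu)_{j,k}$ is obtained from
$\psi_{j,k},\overline{\psi_{j,k}}$ by a unitary $2\times2$ matrix.
\end{proof}

\end{document}
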